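\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Hypothesis}{Hypothesis}[section]
\newtheorem{Remark}{Remark}
\newcommand{\Az}{\mathcal A_0}
\newcommand{\Lk}{L^2_{1/k}}

\title{A short proof of null controllability\\ for a degenerate population model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Fragnelli's null controllability theorem for an age-structured population whose diffusion, in nondivergence form, degenerates at a boundary point or at an interior point. The individuals to be controlled are all alive at the initial time, so the birth law can be left out of the argument. What remains is a parabolic equation in one space variable. We treat it by a single Carleman computation, valid for all the types of degeneracy at once. The proof reaches the limiting age $\delta=T$ and does not require the fertility to vanish at small ages.
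\end{abstract}

\section{Introduction}

Let $y(t,a,x)$ be the density of a population at time $t$, age $a$ and position $x$, governed by
\begin{equation}\label{model}
\begin{cases}
y_t+y_a-k(x)y_{xx}+\mu(t,a,x)y=f(t,a,x)\chi_\omega &\text{in } Q,\\
y(t,a,0)=y(t,a,1)=0 &\text{on } Q_{T,A},\\
y(0,a,x)=y_0(a,x) &\text{in } Q_{A,1},\\
y(t,0,x)=\int_0^A\beta(a,x)y(t,a,x)\,da &\text{in } Q_{T,1}.
\end{cases}
\end{equation}
We write $Q_{I,J}:=(0,I)\times(0,J)$ and $Q:=Q_{T,A}\times(0,1)$. The life span is $A$, the mortality is $\mu$, the fertility is $\beta$, and the control $f$ acts in $\omega\subset(0,1)$. The coefficient $k$ vanishes at one point $x_0\in[0,1]$; the model case is $k(x)=|x-x_0|^\alpha$ with $0<\alpha<2$.

The main result of Fragnelli \cite[Theorem 4.8]{F} states that, for $T<\delta<A$, one can achieve
\[
y(T,a,x)=0\quad\text{for a.e. }(a,x)\in(\delta,A)\times(0,1)
\]
with a control whose norm is at most a constant times that of $y_0$. The proof in \cite{F} uses six Carleman estimates in the variables $(t,a,x)$, according to the position of the degeneracy and the regularity of $k$. They are localized by cut-off functions, Caccioppoli inequalities and a reflection. A case analysis of the nonlocal adjoint system then gives observability.

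Another route is known for population models, namely to apply a parabolic observability inequality along the lines $a-t=\text{const}$. For nondegenerate diffusion it is developed by Maity, Tucsnak and Zuazua \cite{MTZ1}, and in abstract form in \cite{MTZ2}; see \cite{AA,HT} for earlier controllability results. The work closest to ours is that of Simpor\'e, El Gantouh and Biccari \cite{SEB}, who follow this route for a degenerate operator in nondivergence form, with controls localized also in age and size. There the degeneracy is at the boundary, $k\in C^3(0,1)$, the mortality depends neither on $t$ nor on $x$, and the degenerate parabolic inequality is quoted. Inequalities of that kind are due to Cannarsa, Fragnelli and Rocchetti \cite{CFR} for boundary degeneracy and to Fragnelli and Mugnai \cite{FM} for interior degeneracy. Their proofs again join degenerate and nondegenerate Carleman estimates by cut-off functions.

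We also work along characteristics, but we quote no Carleman, observability or controllability result. Two observations keep the whole proof short.
\begin{enumerate}
\item An individual older than $T$ at time $T$ was alive at time $0$. Hence the theorem concerns a family of uncoupled parabolic equations, and the nonlocal adjoint system is not needed.
\item For these equations one weight, defined on all of $[0,1]$, gives directly an estimate with observation in $\omega$. The Caccioppoli inequality is replaced by one extra term in the multiplier. All the boundary terms at $x_0$ vanish for the same reason, that $1/(x-x_0)$ is not integrable. No nondegenerate estimate, cut-off of the solution or reflection is required.
\end{enumerate}
Several ingredients are borrowed. Near $x_0$ our weight is that of \cite{CFR,FM,F}, and so are the splitting of the conjugated operator and the use of Hardy's inequality. Letting a global weight lose its convexity inside $\omega$, and adjusting the zeroth order term of the multiplier, are classical devices of the method of Fursikov and Imanuvilov \cite{FI}. Weights glued across $\omega$ have also been used for other degenerate operators; see for instance \cite[Section 4.1]{YGGS}.

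Section \ref{sec2} contains the assumptions and the functional setting, Section \ref{sec3} the Carleman estimate, and Section \ref{sec4} the controllability theorem. All functions are real valued. The letter $C$ stands for positive constants, not always the same, which never depend on the Carleman parameter $s$.

\section{Well posedness}\label{sec2}

Fix $x_0\in[0,1]$ and put $r:=x-x_0$. One assumption covers all the types of degeneracy.

\begin{Hypothesis}\label{Hk}
The function $k\in C[0,1]$ vanishes at $x_0$, and it is positive and locally absolutely continuous on $[0,1]\setminus\{x_0\}$. Moreover,
\[
\kappa:=\frac{rk'}{k}\in W^{1,\infty}(0,1)\qquad\text{and}\qquad \alpha:=\kappa(x_0)<2 .
\]
\end{Hypothesis}

\begin{Hypothesis}\label{Hrates}
$\beta\in L^\infty(Q_{A,1})$, $\mu\in L^\infty(Q)$ and $\mu\ge0$.
\end{Hypothesis}

We check in Remark \ref{compare} that the assumptions of \cite{F} imply these. On each side of $x_0$ the function $\log(k/|r|^\alpha)$ has the bounded derivative $(\kappa-\alpha)/r$. Therefore
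\begin{equation}\label{size}
C^{-1}|r|^\alpha\le k\le C|r|^\alpha,\qquad r^2\le Ck,\qquad r/k\in L^1(0,1).
\end{equation}

Let $H:=\Lk(0,1)$ be the Hilbert space with scalar product $\langle u,z\rangle:=\int_0^1uz/k\,dx$ and norm $\|\cdot\|$, and let $V:=H\cap H^1_0(0,1)$. We set $\Lk(Q_{A,1}):=L^2(0,A;H)$ and $\Lk(Q):=L^2(Q_{T,A};H)$. The norm of $L^2(0,1)$ is denoted by $\|\cdot\|_2$. Recall Hardy's inequality: $\|u/r\|_2\le2\|u'\|_2$ if $u\in H^1(0,1)$ and $u(x_0)=0$. The degenerate point is handled by two elementary lemmas.

\begin{Lemma}\label{interp}
For every $u\in V$ one has $\|u\|^2\le C\|u'\|_2\,\|ru/k\|_2$.
\end{Lemma}

\begin{proof}
If $\alpha\ge1$, then $1/k$ is not integrable near $x_0$, so $u(x_0)=0$. Write $u^2/k=(u/r)(ru/k)$ and use the inequalities of Cauchy--Schwarz and Hardy. If $\alpha<1$, an integration by parts gives
\[
(1-\alpha)\int_0^1|r|^{-\alpha}u^2\,dx=-2\int_0^1r|r|^{-\alpha}uu'\,dx,
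\]
and we conclude by \eqref{size} and Cauchy--Schwarz.
\end{proof}

\begin{Lemma}\label{trace}
Let $G$ be locally absolutely continuous on $[0,1]\setminus\{x_0\}$, with $G'$ and $G/r$ in $L^1(0,1)$. Then $G(x)\to0$ as $x\to x_0$. Hence, setting $G(x_0):=0$, we have $\int_0^1G'\,dx=G(1)-G(0)$.
\end{Lemma}

\begin{proof}
The one-sided limits exist because $G'\in L^1$. A nonzero limit would contradict $G/r\in L^1$.
\end{proof}

Let $\Az$ be the nonpositive self-adjoint operator in $H$ associated with the closed form $\int_0^1u'z'\,dx$ on $V$, so that
\begin{equation}\label{green}
-\langle \Az u,z\rangle=\int_0^1u'z'\,dx\qquad\text{for }u\in D(\Az),\ z\in V.
\end{equation}
Testing away from $x_0$ shows that $\Az u=ku''$. Moreover,
\begin{equation}\label{domain}
D(\Az)=\big\{u\in V\cap H^2_{\rm loc}([0,1]\setminus\{x_0\}):\ ku''\in H,\ \text{and } u'\in C[0,1]\text{ if }\alpha<1\big\}.
\end{equation}
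Indeed, let $u\in V$ and $ku''\in H$. If $\alpha<1$, then $V=H^1_0(0,1)$ and $u''\in L^1$, so \eqref{green} holds exactly when $u'$ has no jump at $x_0$. If $\alpha\ge1$, then \eqref{green} always holds, because Lemma \ref{trace} applies to $G=u'z$ by Hardy's inequality.

We use the following standard facts on variational evolution equations \cite{LM}. Let $0\le c\in L^\infty(Q_{T,1})$, $g\in L^2(0,T;H)$ and $u_0\in H$. The problem
\begin{equation}\label{par}
u_t-ku_{xx}+c(t,x)u=g,\qquad u(0)=u_0,
\end{equation}
has a unique solution in $L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];H)$. It depends continuously on $(u_0,g)$, and measurably on any parameter on which $c$, $g$, $u_0$ depend measurably. If $g=0$, then $\|u(t)\|$ is nonincreasing. If $u_0\in V$, then $u$ belongs to
\[
\mathcal V:=L^2(0,T;D(\Az))\cap H^1(0,T;H)\subset C([0,T];V).
\]
Every $u\in\mathcal V$ satisfies $\frac{d}{dt}\|u_x\|_2^2=-2\langle\Az u,u_t\rangle$.

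As usual, \eqref{model} is read along its characteristics. A \emph{solution} is a function $y\in L^2(Q_{T,A};V)$ such that, for a.e.\ $b\in(-T,A)$, the \emph{cohort} $t\mapsto y(t,t+b,\cdot)$ solves the equation in \eqref{par} with
\[
c(t,x)=\mu(t,t+b,x),\qquad g(t,x)=\chi_\omega f(t,t+b,x),
\]
as long as $(t,t+b)\in Q_{T,A}$. For $b>0$ the cohort starts at $t=0$ from $y_0(b,\cdot)$. For $b<0$ it starts at $t=-b$ from $\int_0^A\beta(a,\cdot)y(-b,a,\cdot)\,da$.

\begin{Theorem}\label{wp}
Under Hypotheses \ref{Hk} and \ref{Hrates}, for all $y_0\in\Lk(Q_{A,1})$ and $f\in\Lk(Q)$, problem \eqref{model} has exactly one solution, and
\[
\sup_{0\le t\le T}\|y(t)\|_{\Lk(Q_{A,1})}\le C\big(\|y_0\|_{\Lk(Q_{A,1})}+\|f\|_{\Lk(Q)}\big).
\]
\end{Theorem}

\begin{proof}
This is the classical renewal argument. Replace the birth integral by a given $B\in L^2(0,T;H)$ and solve \eqref{par} for each cohort, obtaining $y_B$. Then
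\[
\int_0^A\|(y_{B_1}-y_{B_2})(t,a)\|^2\,da\le\int_0^t\|(B_1-B_2)(\tau)\|^2\,d\tau .
\]
So the affine map $B\mapsto\int_0^A\beta y_B\,da$ is a contraction for the norm $(\int_0^Te^{-\lambda t}\|B\|^2dt)^{1/2}$ when $\lambda>A\|\beta\|_\infty^2$. Its fixed point gives the solution and the estimate.
\end{proof}

\begin{Remark}
This setting agrees with that of \cite{F}. For boundary degeneracy, \eqref{domain} is the domain used there. For interior degeneracy, the domain is written there as $V\cap H^2(0,1)$, which is a core for $\Az$ and so determines the same semigroup. To see this, note that $\Az$ is boundedly invertible by Lemma \ref{interp} and \eqref{size}. If $g\in H$ and $\int_0^1gu''dx=0$ for all $u\in V\cap H^2$, then $g$ is affine on each side of $x_0$ and vanishes at $0$ and $1$. For $\alpha<1$ it is affine on $(0,1)$, while for $\alpha\ge1$ the condition $g\in H$ forces $g(x_0^\pm)=0$. In both cases $g=0$.

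Finally, the solutions considered in \cite{F} lie in $C([0,T];\Lk(Q_{A,1}))\cap L^2(Q_{T,A};V)$. By the substitution $b=a-t$ and Fubini's theorem, they are solutions in the above sense.
\end{Remark}

\section{A Carleman estimate}\label{sec3}

The age variable does not occur in this section, and $\iint$ denotes the integral over $Q_{T,1}$ with respect to $dx\,dt$.

\begin{Hypothesis}\label{Homega}
The set $\omega\subset(0,1)$ is open and meets every connected component of $(0,1)\setminus\{x_0\}$.
\end{Hypothesis}

Shrinking $\omega$ only strengthens the estimate we are after. Thus, in this section, we let $\omega$ consist of one interval compactly contained in each component. In particular, $1/k$ is bounded on $\omega$.

\paragraph{The weight.}
Let $J$ be the component of $[0,1]\setminus\omega$ that contains $x_0$. For $R>0$, choose $h\in C^\infty[0,1]$ with
\[
h=e^{Rr^2}\ \text{ on }J,\qquad h=-e^{-Rr^2}\ \text{ on }[0,1]\setminus(\omega\cup J),
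\]
and define the Lipschitz functions
\[
q:=rh,\qquad p:=k\Big(\frac qk\Big)'=q'-\kappa h,\qquad \ell:=q'+p=(2-\kappa)h+2rh'.
\]
An endpoint of $[0,1]$ either equals $x_0$ or lies outside $\omega\cup J$, whence
\begin{equation}\label{sign}
q(0)\ge0\ge q(1).
\end{equation}
Outside $\omega$ we have $\ell=|h|\big(4Rr^2\pm(2-\kappa)\big)$, with the plus sign on $J$. Since $\kappa<2$ near $x_0$ and $\kappa$ is bounded, we can fix $R$ so large that
\[
\ell_0:=\min_{[0,1]\setminus\omega}\ell>0 .
\]
We make up for the lack of positivity inside $\omega$ with the Lipschitz function $n:=\max\{\ell_0-\ell,0\}$, which satisfies
\begin{equation}\label{n}
n=0\ \text{ outside }\omega,\qquad \ell+n\ge\ell_0\ \text{ on }[0,1].
\end{equation}
By \eqref{size}, $q^2/k$ is bounded and $q/k$ is integrable. Let $\psi\in W^{1,1}(0,1)$ satisfy
\[
\psi'=\frac qk,\qquad \psi\le-1,
\]
and for $s\ge1$ put $\sigma(t):=s\,t^{-2}(T-t)^{-2}$. Direct differentiation gives
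\begin{equation}\label{sigma}
\sigma\ge s/C,\qquad |\sigma'|+|\sigma''|\le C\sigma^2/s .
\end{equation}

\begin{Theorem}\label{carleman}
Assume Hypotheses \ref{Hk} and \ref{Homega}. There are $C$ and $s_0$, depending only on $k$, $\omega$ and $T$, such that for all $s\ge s_0$ and $v\in\mathcal V$
\[
\iint\sigma^2v^2\frac{e^{2\sigma\psi}}{k}\le C\iint(v_t-kv_{xx})^2\frac{e^{2\sigma\psi}}{k}+C\iint\chi_\omega\sigma^3v^2e^{2\sigma\psi}.
\]
\end{Theorem}

\paragraph{Proof of Theorem \ref{carleman}.}
Set $w:=e^{\sigma\psi}v$. Then
\[
w_x=e^{\sigma\psi}\Big(v_x+\sigma\frac qkv\Big),\qquad
kw_{xx}=e^{\sigma\psi}\Big(kv_{xx}+2\sigma qv_x+\sigma pv+\sigma^2\frac{q^2}{k}v\Big).
\]
For every $j\ge0$, the function $\sigma^je^{\sigma\psi}$ is bounded and tends to $0$ uniformly as $t\to0$ or $t\to T$. Also, $q^2/k$ is bounded, and $q/k$ is continuous when $\alpha<1$. Hence $w\in\mathcal V$ by \eqref{domain}, all the integrals below converge, and integration by parts in $t$ produces no boundary terms. Define
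\[
P:=\sigma'\psi+\sigma^2\frac{q^2}{k},\qquad m:=p+n,
\]
\[
L^+w:=-kw_{xx}-Pw,\qquad L^-w:=w_t+2\sigma qw_x+\sigma mw .
\]
Substituting $v=e^{-\sigma\psi}w$, we find
\begin{equation}\label{split}
L^+w+L^-w=e^{\sigma\psi}(v_t-kv_{xx})+\sigma nw .
\end{equation}
We first compute the product of the two terms on the left, and then bound it from below.

\begin{Lemma}\label{identity}
One has
\begin{equation}\label{id}
\begin{aligned}
\int_0^T\langle L^+w,L^-w\rangle\,dt
={}&\iint\Big(\sigma(\ell+n)w_x^2+\sigma^3\ell\,\frac{q^2}{k^2}w^2\Big)-\int_0^T\sigma\big[qw_x^2\big]_{x=0}^{x=1}dt\\
&+\iint\Big(\sigma m'ww_x+2\sigma\sigma'\frac{q^2}{k^2}w^2+\frac{\sigma''\psi}{2k}w^2\Big)-\iint\frac{\sigma nP}{k}w^2,
\end{aligned}
\end{equation}
where $qw_x^2$ is given the value $0$ at $x_0$.
\end{Lemma}

\begin{proof}
The term $-kw_{xx}$ of $L^+w$ contributes
\begin{align*}
-\iint w_{xx}w_t&=\frac12\int_0^T\frac{d}{dt}\|w_x\|_2^2\,dt=0,\\
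-\iint2\sigma qw_xw_{xx}&=\iint\sigma q'w_x^2-\int_0^T\sigma\big[qw_x^2\big]_{x=0}^{x=1}dt,\\
-\iint\sigma mww_{xx}&=\iint\big(\sigma mw_x^2+\sigma m'ww_x\big),
\end{align*}
and $q'+m=\ell+n$. The third line is \eqref{green} with $z=mw$. The second is Lemma \ref{trace} for $G=qw_x^2$ and a.e.\ $t$. Indeed, $G/r=hw_x^2$ and $G'=q'w_x^2+2qw_xw_{xx}$ are integrable, since $|q|\le C\sqrt k$ and $\sqrt k\,w_{xx}\in L^2(0,1)$.

Next, as $(q^2/k)'=\ell q/k$, we have
\begin{equation}\label{dP}
P_t=\sigma''\psi+2\sigma\sigma'\frac{q^2}{k},\qquad qP_x=(\sigma'+\sigma^2\ell)\frac{q^2}{k}.
\end{equation}
For fixed $t$ both $P$ and $qP_x$ are bounded. So Lemma \ref{trace} applies to $G=Pqw^2/k$, because
\[
\frac Gr=Ph\frac{w^2}{k}\qquad\text{and}\qquad G'=(qP_x+pP)\frac{w^2}{k}+2P\frac qkww_x
\]
are integrable, and it gives $\int_0^1G'dx=0$. Therefore the term $-Pw$ contributes
\[
-\iint\frac Pk\,w\,(w_t+2\sigma qw_x+\sigma mw)=\iint\Big(\frac{P_t}{2}+\sigma qP_x-\sigma nP\Big)\frac{w^2}{k}.
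\]
Inserting \eqref{dP} and adding the two contributions, we obtain \eqref{id}.
\end{proof}

\begin{Lemma}\label{lower}
For $s$ large enough,
\[
\iint\sigma^2\frac{w^2}{k}\le C\int_0^T\langle L^+w,L^-w\rangle\,dt+C\iint\chi_\omega\sigma^3w^2 .
\]
\end{Lemma}

\begin{proof}
Put
\[
E:=\iint\Big(\sigma w_x^2+\sigma^3\frac{r^2}{k^2}w^2\Big),\qquad E_\omega:=\iint\chi_\omega\sigma^3w^2 .
\]
Lemma \ref{interp}, with $\sigma^2=\sigma^{1/2}\sigma^{3/2}$, yields
\begin{equation}\label{E}
\iint\sigma^2\frac{w^2}{k}\le CE .
\end{equation}
We take the four terms on the right of \eqref{id} in order.

The first is at least $c_0E-CE_\omega$, with $c_0>0$ independent of $s$. This follows from \eqref{n}, since $\ell h^2$ has a positive lower bound outside $\omega$ and $1/k$ is bounded on $\omega$.

The second, with its minus sign, is nonnegative by \eqref{sign}.

By \eqref{sigma}, the integrand of the third is at most, in absolute value,
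\[
\frac{C}{\sqrt s}\,\big(\sigma^{1/2}|w_x|\big)\frac{\sigma|w|}{\sqrt k}+\frac Cs\,\sigma^3\frac{r^2}{k^2}w^2+\frac Cs\,\sigma^2\frac{w^2}{k}.
\]
By \eqref{E}, this term is therefore at least $-Cs^{-1/2}E$.

The fourth is at least $-CE_\omega$, because $|P|\le C\sigma^2$ and $n=0$ outside $\omega$.

Altogether, $\int_0^T\langle L^+w,L^-w\rangle\,dt\ge(c_0-Cs^{-1/2})E-CE_\omega$. Take $s$ large and use \eqref{E} once more.
\end{proof}

Finally, $4\langle L^+w,L^-w\rangle\le\|L^+w+L^-w\|^2$ and $\sigma^2n^2/k\le C\chi_\omega\sigma^3$. Thus \eqref{split} gives
\[
\int_0^T\langle L^+w,L^-w\rangle\,dt\le\iint(v_t-kv_{xx})^2\frac{e^{2\sigma\psi}}{k}+C\iint\chi_\omega\sigma^3w^2 ,
\]
and Theorem \ref{carleman} follows from Lemma \ref{lower}.\qed

\section{Observability and controllability}\label{sec4}

The observability inequality we need concerns a single cohort. What matters is that its constant is the same for all cohorts.

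\begin{Proposition}\label{obs}
Assume Hypotheses \ref{Hk} and \ref{Homega}, and let $M\ge0$. There is $C=C(k,\omega,T,M)$ such that, whenever $0\le c\le M$, every solution of $v_t-kv_{xx}+cv=0$ with $v(0)\in H$ satisfies
\[
\|v(T)\|^2\le C\int_0^T\|\chi_\omega v(t)\|^2\,dt .
\]
\end{Proposition}

\begin{proof}
By density we may suppose that $v(0)\in V$, so that $v\in\mathcal V$. We have $(v_t-kv_{xx})^2\le M^2v^2$ and $\sigma\ge s/C$. Hence we can fix $s=s(k,\omega,T,M)$ so large that the first term on the right in Theorem \ref{carleman} is at most half of the left-hand side. For this $s$, the function $\sigma^3e^{2\sigma\psi}$ is bounded, and $\sigma^2e^{2\sigma\psi}$ has a positive lower bound for $T/4\le t\le3T/4$. Since $\|v(t)\|$ is nonincreasing and $k$ is bounded,
\[
\frac T2\|v(T)\|^2\le\int_{T/4}^{3T/4}\|v(t)\|^2dt\le C\int_0^T\|\chi_\omega v(t)\|^2dt. \qedhere
\]
\end{proof}

We come to the main result.

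\begin{Theorem}\label{main}
Assume Hypotheses \ref{Hk}, \ref{Hrates} and \ref{Homega}, and let $0<T<A$. For every $y_0\in\Lk(Q_{A,1})$ there is $f\in\Lk(Q)$ such that the solution of \eqref{model} satisfies
\[
y(T,a,x)=0\quad\text{for a.e. }(a,x)\in(T,A)\times(0,1),
\]
and
\[
\|f\|_{\Lk(Q)}\le C\|y_0\|_{\Lk(Q_{A,1})},\qquad C=C(k,\omega,T,\|\mu\|_\infty).
\]
One may take $f(t,a,\cdot)=0$ whenever $a<t$, and whenever $a>t$ and $y_0(a-t,\cdot)=0$.
\end{Theorem}

\begin{proof}
The ages in $(T,A)$ at time $T$ correspond to the cohorts $b\in(0,A-T)$. Let $Y:=L^2(0,A-T;H)$, and regard $y_0$ as an element of $Y$ by restriction. Given $z_T\in Y$, let $z(\cdot,b)$ solve, for a.e.\ $b\in(0,A-T)$,
\[
-z_t-kz_{xx}+\mu(t,t+b,x)z=0,\qquad z(T,b)=z_T(b).
\]
Apply Proposition \ref{obs} to $z(T-t,b)$ and integrate in $b$. This gives
\[
\|z(0)\|_Y\le C\|\chi_\omega z\|_{L^2(0,T;Y)}.
\]
Consequently $\chi_\omega z\mapsto-\langle y_0,z(0)\rangle_Y$ is a well defined linear functional, of norm at most $C\|y_0\|_Y$, on a subspace of $L^2(0,T;Y)$. By the theorems of Hahn--Banach and Riesz, there is $g$ with $\|g\|_{L^2(0,T;Y)}\le C\|y_0\|_Y$ and
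\[
\int_0^T\langle g,\chi_\omega z\rangle_Y\,dt=-\langle y_0,z(0)\rangle_Y\qquad\text{for all }z_T\in Y.
\]
Define $f(t,a,x):=g(t,a-t,x)$ if $0<a-t<A-T$, and $f:=0$ elsewhere. Then $f$ has the same norm as $g$. Let $y$ be the corresponding solution of \eqref{model}. Whatever the births are, for a.e.\ $b\in(0,A-T)$ the cohort $u(t,b):=y(t,t+b)$ satisfies
\[
u_t-ku_{xx}+\mu(t,t+b,x)u=\chi_\omega g(t,b),\qquad u(0,b)=y_0(b).
\]
Pairing this equation with $z$ and integrating in $t$ and $b$, we get
\[
\langle u(T),z_T\rangle_Y=\langle y_0,z(0)\rangle_Y+\int_0^T\langle\chi_\omega g,z\rangle_Y\,dt=0\qquad\text{for all }z_T\in Y.
\]
Hence $y(T,T+b)=0$ for a.e.\ $b\in(0,A-T)$. For the last assertion, replace $g(\cdot,b)$ by $0$ for those $b$ with $y_0(b)=0$. These cohorts then vanish identically, and the other cohorts with $b>0$ are unchanged.
\end{proof}

\begin{Remark}\label{compare}
Theorem \ref{main} contains \cite[Theorem 4.8]{F}. In that theorem $k$ satisfies one of \cite[Hypotheses 3.2, 3.3, 3.4]{F}.
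\begin{itemize}
\item In the first, $x_0=0$, the function $k\in C[0,1]\cap C^2(0,1]$ is positive on $(0,1]$, and on some interval $(0,\varepsilon)$ one has $\kappa\in W^{1,\infty}$ and $\kappa\le M<2$. As $\kappa\in C^1(0,1]$, Hypothesis \ref{Hk} holds.
\item The second is the mirror image of the first, with $x_0=1$. (It is understood there that $k(0)>0$; otherwise the weight $\bar p$ of \cite{F} is not finite.)
\item In the third, $x_0\in(0,1)$ is the only zero of $k\in W^{1,1}(0,1)$, and it is assumed that $\kappa\in W^{1,\infty}(0,1)$ and $\kappa\le M<2$. So Hypothesis \ref{Hk} holds in both the weakly and the strongly degenerate case.
\end{itemize}
The rates in \cite{F} are nonnegative and continuous up to the boundary, which gives Hypothesis \ref{Hrates}. For boundary degeneracy the control set is an interval. For interior degeneracy it is an interval containing $x_0$, or the union of two intervals on opposite sides of $x_0$. In every case Hypothesis \ref{Homega} holds. Finally, $(\delta,A)\subset(T,A)$ for all $\delta\in(T,A)$.

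Here the control and its cost are independent of $\delta$ and $\beta$. We have not used the monotonicity condition in \cite[Hypothesis 3.4]{F}, the auxiliary functions $\mathfrak g,\mathfrak h$ of \cite[Hypothesis 4.1]{F}, or the condition $\beta=0$ for $a\le\bar a$ of \cite[Hypothesis 4.2]{F}. Applying Theorem \ref{main} on the time interval $(T-\bar a,T)$ also recovers \cite[Theorem 4.7]{F}.
\end{Remark}

If the condition on $\beta$ is kept, two applications of Theorem \ref{main} remove the whole population. For nondegenerate diffusion, controllability of all ages in arbitrary time is due to Hegoburu and Tucsnak \cite{HT}.

\begin{Corollary}
Assume Hypotheses \ref{Hk}, \ref{Hrates} and \ref{Homega}, and let $\beta=0$ on $(0,\bar a)\times(0,1)$ for some $\bar a\in(0,A)$. Then, for all $T>0$ and $y_0\in\Lk(Q_{A,1})$, there is $f$ with $\|f\|_{\Lk(Q)}\le C\|y_0\|_{\Lk(Q_{A,1})}$ such that $y(T)=0$ a.e.\ in $Q_{A,1}$.
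\end{Corollary}

\begin{proof}
Let $\tau:=\frac12\min\{T,\bar a\}$. Apply Theorem \ref{main} on $(0,\tau)$, and then on $(\tau,2\tau)$ with the datum $y(\tau)$. We obtain $y(\tau,a)=y(2\tau,a)=0$ for $a>\tau$.

Let $\tau<t<2\tau$. The cohorts with $a>t$ vanish at time $\tau$ and receive no further control, so $y(t,a)=0$ for $a>t$. For $a<t$ we have $\beta=0$. Thus there are no births during $(\tau,2\tau)$. The cohorts starting in this period receive no control either, so $y(2\tau,a)=0$ also for $a<\tau$. Take $f=0$ after time $2\tau$. The bound on $f$ follows from Theorems \ref{wp} and \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} B. Ainseba, S. Ani\c{t}a, \emph{Internal exact controllability of the linear population dynamics with diffusion}, Electron. J. Differential Equations 2004, No. 112, 1--11.

\bibitem{CFR} P. Cannarsa, G. Fragnelli, D. Rocchetti, \emph{Controllability results for a class of one-dimensional degenerate parabolic problems in nondivergence form}, J. Evol. Equ. 8 (2008), 583--616.

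\bibitem{F} G. Fragnelli, \emph{Carleman estimates and null controllability for a degenerate population model}, arXiv:1611.06024.

\bibitem{FM} G. Fragnelli, D. Mugnai, \emph{Carleman estimates, observability inequalities and null controllability for interior degenerate non smooth parabolic equations}, Mem. Amer. Math. Soc. 242 (2016), no. 1146; arXiv:1508.04014.

\bibitem{FI} A. V. Fursikov, O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{HT} N. Hegoburu, M. Tucsnak, \emph{Null controllability of the Lotka--McKendrick system with spatial diffusion}, Math. Control Relat. Fields 8 (2018), 707--720.

\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vols. I and II, Springer, 1972.

\bibitem{MTZ1} D. Maity, M. Tucsnak, E. Zuazua, \emph{Controllability and positivity constraints in population dynamics with age structuring and diffusion}, J. Math. Pures Appl. 129 (2019), 153--179.

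\bibitem{MTZ2} D. Maity, M. Tucsnak, E. Zuazua, \emph{Controllability of a class of infinite dimensional systems with age structure}, Control Cybernet. 48 (2019), no. 2.

\bibitem{SEB} Y. Simpor\'e, Y. El Gantouh, U. Biccari, \emph{Null controllability for a degenerate structured population model}, arXiv:2209.03645.

\bibitem{YGGS} D. Yang, M. Gu, B. Guo, G. Shokor, \emph{Null controllability for degenerate parabolic equations with internal control applied on a measurable subset}, arXiv:2605.18307.

\end{thebibliography}

\end{document}
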